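\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{result}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The extremal K\"ahler cone of a Bott manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Calderbank and T{\o}nnesen-Friedman proved that every Bott manifold has an extremal K\"ahler metric, and asked whether every K\"ahler class contains one. We show that the answer is negative in each dimension $n\geq3$. In fact it is negative for almost all Bott towers: a Bott manifold of twist $t$ whose K\"ahler classes are all extremal is a bundle over $(\CP^1)^{n-t}$ with fiber in a finite list.

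For cotwist $1$ we locate the transition. Consider a fiber product over $\CP^1$ of any number of Hirzebruch surfaces, with least degree $b\geq1$ and greatest degree $a$. Every K\"ahler class is extremal if $a\leq3b+\frac16\sqrt b$, and this fails if $a>3b+6+\sqrt{24(b+2)}$.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the K\"ahler classes of a Bott manifold which contain an extremal metric in the sense of Calabi~\cite{Cal82}.

A \emph{Bott tower} is a sequence $M_n\to\cdots\to M_1\to\mathit{pt}$ in which each $M_j$ is the projectivization of a sum of two line bundles on $M_{j-1}$. Grossberg and Karshon~\cite{GK94} parametrized these towers by lower triangular unipotent integer matrices $A$. As in \cite{BCT19}, we write $A^j_i$ for the entry in row $i$ and column $j$, and $M_n(A)$ for the resulting \emph{stage $n$ Bott manifold}. Call a row or column of $A$ \emph{trivial} if its off-diagonal entries vanish. Row $j$ is trivial exactly when the bundle $M_j\to M_{j-1}$ is. The \emph{twist} and \emph{cotwist} count the nontrivial rows and columns respectively.

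Let $\cE(M)$ be the set of classes in the K\"ahler cone $\cK(M)$ which contain an extremal metric. Following Chen and Cheng~\cite{CC21}, $M$ is a \emph{Calabi dream manifold} if $\cE(M)=\cK(M)$. The main existence theorem of Boyer, Calderbank and T{\o}nnesen-Friedman~\cite[Theorem 1]{BCT19} says that $\cE(M_n(A))$ is always a nonempty open cone. This settles the first half of a problem posed in their introduction. The second half is as follows.

\begin{problem}
Is a Bott manifold a Calabi dream manifold?
\end{problem}

The answer is yes for $n\leq2$ by \cite{Cal82}, and for twist $\leq1$ by work of Hwang~\cite{Hwa94} and Guan~\cite{Gua95}. For the related bundles over $\CP^1$ with fiber $\CP^2$ or $\CP^3$, positive answers are due to Legendre~\cite{Leg19}, using \cite{ACGT11}, and to Jubert~\cite{Jub26}. A sufficient condition for individual classes on toric fibrations is given in \cite{DJ22}. The constant scalar curvature version of the problem is settled: only $(\CP^1)^n$ has vanishing Futaki invariant in every class~\cite{OSY23}. Toric manifolds with nonextremal classes include surfaces found by Donaldson~\cite{Don02} and Wang and Zhou~\cite{WZ11}, the latter with Picard number $7$ (see \cite{DM26} for the present state of this question), and the Fano $10$-fold of Hwang, Sato and Yotsutani~\cite{HSY24}. As far as we know, no such example was known among Bott manifolds.

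\begin{result}\label{answer}
All stage $n$ Bott manifolds are Calabi dream manifolds if and only if $n\leq2$. For every $n\geq3$ there is a Bott manifold $M_n$, diffeomorphic to $(S^2)^n$, for which $\cE(M_n)$ is not dense in $\cK(M_n)$.
\end{result}

Our main general result shows that this behavior is the rule.

\begin{result}\label{bounded}
For each $n$ there is a constant $C_n$ with the following property. If $\cE(M_n(A))$ is dense in $\cK(M_n(A))$, then
\[
|A^j_i|\leq C_n\quad\text{whenever $i>j$ and row $j$ of $A$ is nontrivial.}
\]
Consequently\textup:
\begin{enumerate}
\item a stage $n$ Calabi dream Bott manifold of twist $t$ is a bundle over $(\CP^1)^{n-t}$ whose fiber lies in a finite list of Bott manifolds depending only on $n$\textup;
\item of the $(2N+1)^{n(n-1)/2}$ Bott towers with all $|A^j_i|\leq N$, only $O(N^{\lfloor n^2/4\rfloor})$ are Calabi dream manifolds. For $n\geq3$ these have density zero.
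\end{enumerate}
\end{result}

The remaining columns cannot be bounded, as the manifolds of twist $1$ show. In the dual case of cotwist $1$ we can say much more. Up to factors of $\CP^1$, these manifolds are the fiber products
\[
M(a_1,\ldots,a_m)=\cH_{a_1}\times_{\CP^1}\cdots\times_{\CP^1}\cH_{a_m}
\]
of Hirzebruch surfaces of degrees $a_i\geq1$. They have stage $m+1$ and the largest possible twist $m$.

\begin{result}\label{threshold}
Let $M=M(a_1,\ldots,a_m)\times(\CP^1)^l$ with $l\geq0$, and put $a=\max a_i$ and $b=\min a_i\geq1$.
\begin{enumerate}
\item If $a\leq3b+\frac16\sqrt b$, then every K\"ahler class of $M$ contains an extremal metric.
\item If $a>3b+6+\sqrt{24(b+2)}$, or if $b=1$ and $a\geq12$, then $\cE(M)$ is not dense in $\cK(M)$.
\end{enumerate}
\end{result}

Thus the constant $3$ and the order $\sqrt b$ of the second term are both optimal, for every $m\geq2$. Theorem~\ref{answer} follows from (2) and Calabi's theorem, because an even Hirzebruch surface is a smoothly trivial $S^2$ bundle. These results stop short of a full classification. Our constants $C_n$ are not explicit, and we do not decide the cases between (1) and (2).

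In Section~\ref{polytopes} we recall the criterion which turns the problem into an inequality for convex functions on a polytope, and show that instability propagates through a tower.

Section~\ref{cotwist} proves Theorem~\ref{threshold}. We begin with a polynomial solution of the linear equation for extremal almost K\"ahler metrics. It extends the solution found in \cite[\S5.5]{BCT19}, following \cite{ACGT11}, for $m=2$ and fibers with factors of equal area. We do not need this solution to be positive definite. We control its mixed terms by an integral inequality, Lemma~\ref{square}.

Section~\ref{general} proves Theorem~\ref{bounded}. After rescaling, an unbounded sequence of towers has a limit in which the boundary measure sits on one pair of facets, and every such limit can be destabilized. Degenerate boundary measures have been used before to study stability of quadrilaterals, see \cite{ACG15,Sek18}.

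\section{Bott manifolds and their polytopes}\label{polytopes}

\subsection{Bott polytopes}
We allow $A$ to have real entries. For $r\in\R^n$ put
\[
L_j(x)=r_j-\sum_{i>j}A^j_ix_i,\qquad
P(A,r)=\{x\in\R^n:0\leq x_j\leq L_j(x)\text{ for all }j\}.
\]
Call $r$ \emph{ample} if $P=P(A,r)$ is nonempty and every $L_j$ is positive on it. This condition is open in $(A,r)$, and is met by choosing $r_n,r_{n-1},\ldots,r_1$ successively large. For integral $A$, the inward normals of $P$ generate the fan of $M_n(A)$. The ample vectors then parametrize $\cK(M_n(A))$, and $P$ is the Delzant polytope of the class $r$; see \cite[\S\S1.3, 3.3]{BCT19}.

The boundary measure of $P$ is $\sigma=\sum_j\sigma_j$, where $\sigma_j$ is the measure $\prod_{i\neq j}dx_i$ on the two facets $x_j=0$ and $x_j=L_j$. Let $\Pi$ be the orthogonal projection of $L^2(P,dx)$ onto the affine functions, and set
\[
\cL_j(f)=\frac1{\vol P}\int(f-\Pi f)\,d\sigma_j,\qquad \cL=\sum_j\cL_j.
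\]
Then $\cL$ is a multiple of Donaldson's functional~\cite{Don02}:
\begin{equation}\label{don}
\vol(P)\,\cL(f)=\int_{\partial P}f\,d\sigma-\int_P\zeta f\,dx,
\end{equation}
where $\zeta$ is the unique affine function for which the right side vanishes on affine $f$.

Two elementary properties will be used repeatedly.

\emph{Continuity.} The equations $x_j=s_jL_j(x)$ parametrize $P$ by $s\in[0,1]^n$, polynomially in $(A,r,s)$, with $dx=\prod_iL_i\,ds_i$ and $d\sigma_j=\prod_{i\neq j}L_i\,ds_i$. Hence, for continuous $f$ on $\R^n$, each $\cL_j(f)$ is continuous in $(A,r)$. This remains true at limits of ample data for which $\vol P>0$.

\emph{Scaling.} The substitution $x_j=\lambda_jx_j'$, with $\lambda_j>0$, gives data $(A',r')$ with
\begin{equation}\label{scale}
A'^j_i=A^j_i\lambda_i/\lambda_j,\qquad r_j'=r_j/\lambda_j,\qquad \cL_j=\lambda_j^{-1}\cL_j'.
\end{equation}

\subsection{Stability}
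Fix an interior point $o$ of $P$. A continuous convex function $f$ on $P$, smooth in the interior, is \emph{normalized} if $f\geq f(o)=0$.

\begin{theorem}[\cite{CLS14,CC21,He19}]\label{ytd}
A K\"ahler class on a compact toric manifold, with Delzant polytope $P$, contains an extremal metric if and only if there is $\delta>0$ such that $\cL(f)\geq\delta\int_{\partial P}f\,d\sigma$ for all normalized $f$.
\end{theorem}

Necessity is due to Chen, Li and Sheng, since extremal metrics can be taken to be toric by \cite{Cal85}. Sufficiency combines the theorems of Chen--Cheng and He with earlier work of Donaldson and Zhou--Zhu; see \cite[Theorem 1.1 and \S3.2]{Leg19}.

\begin{definition}
The matrix $A$ is \emph{unstable} if $\cL(f)<0$ for some ample $r$ and some convex $f\colon\R^n\to\R$.
\end{definition}

By mollifying, we may take $f$ smooth. If $A$ is integral and unstable, then continuity and Theorem~\ref{ytd} give a nonempty open set of K\"ahler classes on $M_n(A)$ without extremal metrics. A reordering of the indices which keeps $A$ lower triangular only relabels coordinates, so it does not affect instability.

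\subsection{Fibers and bases}

\begin{lemma}\label{delete}
Suppose that row $k$ or column $k$ of $A$ is trivial, and let $A'$ be obtained by deleting both. If $A'$ is unstable, so is $A$.
\end{lemma}

\begin{proof}
Choose $P'=P(A',r')$ and a smooth convex function $f(x')$ with $\cL'(f)<0$. Regard $f$ as a function on $\R^n$ independent of $x_k$.

If row $k$ is trivial, reorder so that $k=1$. Take $r=(R,r')$ and substitute $x_1=Rz$. As $R\to\infty$ the rescaled data converge to those of $[0,1]\times P'$. By \eqref{scale}, $\cL_1(f)\to0$ and $\cL(f)\to\cL'(f)$.

If column $k$ is trivial, reorder so that $k=n$. Take $r=(r',\eps)$ and substitute $x_n=\eps z$. As $\eps\to0$ the rescaled data converge to those of $P'\times[0,1]$. So $\cL_j(f)\to\cL_j'(f)$ for $j<n$, and $\Pi f=\ell_\eps(x')+c_\eps z$ with $\ell_\eps$ convergent and $c_\eps\to0$.

It remains to show that $\cL_n(f)\to0$. The slice of $P$ at height $z$ is $P(A',r'-\eps z\beta)$, where $\beta=(A^j_n)_{j<n}$. The integral of $f-\Pi f$ over this slice has the form
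\[
G(z)=g_\eps(\eps z)-c_\eps z\,v(\eps z),
\]
where $g_\eps$ and $v$ are uniformly bounded in $C^2$ near $0$. Thus $G''=o(\eps)$. Since $\int_0^1G=0$,
\[
G(0)+G(1)=\int_0^1z(1-z)G''(z)\,dz=o(\eps).
\]
Dividing by $\vol P\sim\eps\vol P'$ gives $\cL_n(f)\to0$.
\end{proof}

\section{Bott manifolds with cotwist $1$}\label{cotwist}

\subsection{A formula for the functional}
In this section the coordinates are $x_0,\ldots,x_m$. The polytopes of $M(a_1,\ldots,a_m)$ are
\[
0\leq x_i\leq r_i\quad(1\leq i\leq m),\qquad 0\leq x_0\leq L=r_0+\sum a_ix_i,
\]
with all $r_j>0$. Rescale the class so that $L=\frac12$ at the center of the box. Put $s_i=x_i/r_i$, $S_i=s_i(1-s_i)$ and $p_i=a_ir_i$, so that
\[
L=r_0+\sum p_is_i,\qquad 2r_0+\sum p_i=1.
\]
Subscripts on $f$ denote derivatives in $s$. For $c\in\R^m$, $\kappa\in\R$ and smooth $f$ on $[0,1]^m$, define $\cF_{c,\kappa}(f)=\int_{[0,1]^m}\sum_{i,j}H_{ij}f_{ij}\,ds$, where
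\begin{equation}\label{H}
\begin{aligned}
H_{ii}&=\frac{c_i}{p_i}LS_i-\frac23(c_ip_i+\kappa p_i^2)S_i^2,\\
H_{ij}&=-(c_ip_j+c_jp_i+2\kappa p_ip_j)S_iS_j\qquad(i\neq j).
\end{aligned}
\end{equation}

\begin{proposition}\label{formula}
Let $a_i>0$ and $\nu_0,\ldots,\nu_m$ be real numbers. If $f$ is smooth and independent of $x_0$, then
\[
\frac12\sum_{j=0}^m\nu_j\cL_j(f)=\cF_{c,\kappa}(f),\quad\text{where}\quad
c_i=\nu_ia_i,\quad \kappa=\frac{\sum c_ip_i-3\nu_0}{3-\sum p_i^2}.
\]
\end{proposition}

\begin{proof}
Put $y_i=2s_i-1$, $u=\sum p_iy_i=2L-1$ and $v=\sum c_iy_i$. We have
\[
\partial_i^2(LS_i)=-2L-2p_iy_i,\qquad \partial_i^2(S_i^2)=3y_i^2-1,\qquad \partial_i\partial_j(S_iS_j)=y_iy_j
\]
for $i\neq j$. The choice of $\kappa$ gives $\sum(c_ip_i+\kappa p_i^2)=3\nu_0+3\kappa$. Therefore
\[
\sum_{i,j}\partial_i\partial_jH_{ij}
=-2L\sum\frac{c_i}{p_i}-2v-2(uv+\kappa u^2)+2\nu_0+2\kappa
=2\nu_0-\ell L,
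\]
where $\ell=2\sum c_i/p_i+4v-4\kappa(1-u)$ is affine. Integrating by parts twice,
\[
\cF_{c,\kappa}(f)=\sum_{i=1}^m\frac{\nu_i}{r_i}\int_{s_i\in\{0,1\}}fL+2\nu_0\int f-\int\ell fL.
\]
The symmetry $x_0\mapsto L-x_0$ of $P$ shows that $\Pi f$ is independent of $x_0$. Replace $f$ by $f-\Pi f$. The left side is unchanged and the last integral vanishes. Since $\vol P=\frac12r_1\cdots r_m$, the other terms add up to $\frac12\sum\nu_j\cL_j(f)$.
\end{proof}

\begin{example}\label{quadratic}
For $m=2$ we find
\[
\cF_{c,\kappa}(s_1^2)=\frac{c_1}{6p_1}-\frac2{45}(c_1p_1+\kappa p_1^2).
\]
Taking $\nu=(0,0,1)$ gives $c_1=0$ and $\kappa>0$, so $\cL_2(s_1^2)<0$ for all real $a_1,a_2>0$. Taking $\nu=(1,1,1)$ and letting $a_2\to\infty$ with $a_1,p_1,p_2$ fixed gives $\cL(s_1^2)\to-\infty$. This already answers the Problem in the negative.
\end{example}

\subsection{Unstable K\"ahler classes}
To reach the constant $3$ we use a piecewise linear function whose crease is close to a facet.

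\begin{proof}[Proof of Theorem~\textup{\ref{threshold} (2)}]
By Lemma~\ref{delete} we may assume $M=M(a,b)$. Take $p_1=\eps$, $r_0=\eps^2$ and $p_2=1-\eps-2\eps^2$. With all $\nu_j=1$ we have $c=(a,b)$ and $\kappa=\frac12(b-3)+O(\eps)$. For $2h>k>0$ let
\[
\phi(s_1)=h-k(s_1-\tfrac12),\qquad f=\max\{0,s_2-\eps\phi(s_1)\}.
\]
Applying Proposition~\ref{formula} to mollifications of $f$ gives, for small $\eps$,
\[
\tfrac12\cL(f)=\int_0^1\bigl(\eps^2k^2H_{11}+2\eps kH_{12}+H_{22}\bigr)\big|_{s_2=\eps\phi(s_1)}\,ds_1.
\]
On the crease $L=\eps(s_1+\phi)+O(\eps^2)$ and $S_2=\eps\phi+O(\eps^2)$. Hence
\begin{gather*}
H_{11}=a(s_1+\phi)S_1+O(\eps),\qquad H_{12}=-\eps aS_1\phi+O(\eps^2),\\
H_{22}=\eps^2(bs_1\phi+\phi^2)+O(\eps^3).
\end{gather*}
Integrating, we obtain $6\cL(f)=\eps^2J+O(\eps^3)$ with
\[
J=12h^2+k^2+b(6h-k)+a\bigl(k^2(2h+1)-4hk\bigr).
\]
If $b=1$, the choice $h=k=\frac12$ gives $J=(23-2a)/4$, which is negative for $a\geq12$. If $d=a-3b>6+\sqrt{24(b+2)}$, the choice $k=1$, $h=d/12$ gives $12J=24(b+2)-(d-6)^2<0$.
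\end{proof}

\subsection{An inequality for convex functions on a square}
The tensor which represents a functional in the form $\int\sum H_{ij}f_{ij}$ is far from unique, cf.\ \cite{Leg19}. The next proof uses this freedom.

\begin{lemma}\label{square}
Let $f(s,t)$ be smooth and convex on $[0,1]^2$, and put $S=s(1-s)$ and $T=t(1-t)$. For every $\rho>0$,
\[
6\Bigl|\int STf_{st}\Bigr|\leq\int\bigl(3\rho t+\tfrac94s\bigr)Sf_{ss}+\rho^{-1}\int sTf_{tt}.
\]
\end{lemma}

\begin{proof}
On the open square put $z=\rho T/s$, $\omega=1/(1+6z)\in(0,1)$ and $\Theta=sST(1-\omega)$. We have $s\,\partial_s\omega=\omega(1-\omega)$ and $T\partial_t\omega=-T'\omega(1-\omega)$. It follows that
\begin{align*}
\partial_t\Theta&=sST'(1-\omega^2),\\
sT+\partial_s\Theta&=T\bigl(s\omega+S(1-\omega)(3-\omega)\bigr)\geq ST(3-3\omega+\omega^2).
\end{align*}
In particular $\Theta$ is Lipschitz. It vanishes on the boundary, so
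\[
\int(\partial_s\Theta)f_{tt}=-\int\Theta f_{stt}=\int(\partial_t\Theta)f_{st}.
\]
We may therefore add $\rho^{-1}\bigl((\partial_s\Theta)f_{tt}-(\partial_t\Theta)f_{st}\bigr)$ to
\[
(3\rho t+\tfrac94s)Sf_{ss}+\rho^{-1}sTf_{tt}\pm6STf_{st}
\]
without changing its integral. Since $t\geq T$ and $|T'|\leq1$, the sum is at least $sS$ times
\[
(3z+\tfrac94)f_{ss}+\rho^{-2}z(3-3\omega+\omega^2)f_{tt}-\rho^{-1}(6z+1-\omega^2)|f_{st}|.
\]
As $f_{st}^2\leq f_{ss}f_{tt}$, this is nonnegative provided that
\[
4z(3z+\tfrac94)(3-3\omega+\omega^2)-(6z+1-\omega^2)^2\geq0.
\]
Using $6z=(1-\omega)/\omega$, the left side equals
\begin{multline*}
z(9-25\omega+13\omega^2+6\omega^3+6\omega^4)\\
=\frac z3\bigl(2(3\omega^2-1)^2+2\omega(3\omega-2)^2+(75\omega^2-83\omega+25)\bigr).
\end{multline*}
The last quadratic is positive, because $83^2<4\cdot75\cdot25$.
\end{proof}

\subsection{Existence of extremal metrics}

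\begin{proposition}\label{positive}
Suppose $b\geq1$ and $b\leq a_i\leq3b+\frac16\sqrt b$ for all $i$. If $f$ is smooth, convex and independent of $x_0$, then
\[
\tfrac12\cL(f)\geq\sum_{i=1}^m\frac{r_0}{r_i}\int S_if_{ii}\,ds.
\]
\end{proposition}

\begin{proof}
Put $\eps=1/(6\sqrt b)\leq\frac16$ and apply Proposition~\ref{formula} with all $\nu_j=1/b$. Then $\frac12\cL=b\,\cF_{c,\kappa}$ with $c_i=a_i/b\in[1,3+\eps]$. Let
\[
q_i=\frac{p_i}{\sum p_j}\geq p_i,\qquad \mu=\sum c_iq_i,\qquad \bar\kappa=\frac\mu2-\frac1b\geq-\frac12.
\]
The formula for $\kappa$, with $2\leq3-\sum p_i^2\leq3$, gives $-1\leq\kappa\leq\bar\kappa$. The function $p\mapsto c_ip+\bar\kappa p^2$ is nonnegative and increasing on $[0,1]$. Hence
\begin{equation}\label{coeffs}
\begin{gathered}
c_ip_i+\kappa p_i^2\leq c_iq_i+\bar\kappa q_i^2,\\
0\leq c_ip_j+c_jp_i+2\kappa p_ip_j\leq c_iq_j+c_jq_i+\mu q_iq_j.
\end{gathered}
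\end{equation}

Put $w_i=S_i\sqrt{f_{ii}}$ and, for $i\neq j$,
\begin{align*}
D_i&=\int s_iS_if_{ii},& X_{ij}&=\Bigl|\int S_iS_jf_{ij}\Bigr|,\\
Y_{ij}&=\frac{p_j}{p_i}\int s_jS_if_{ii},& Z_{ij}&=\int w_iw_j.
\end{align*}
Convexity, $s_i\geq S_i$ and the inequality of arithmetic and geometric means give, for $\alpha>0$,
\begin{equation}\label{easy}
\int w_i^2\leq D_i,\qquad 2X_{ij}\leq2Z_{ij}\leq D_i+D_j,\qquad \alpha Y_{ij}+Y_{ji}\geq2\sqrt\alpha\,Z_{ij}.
\end{equation}
Lemma~\ref{square} with $\rho=p_j/p_i$, integrated over the other variables, gives
\begin{equation}\label{hard}
3Y_{ij}+Y_{ji}\geq6X_{ij}-\tfrac94D_i.
\end{equation}

Insert $L=r_0+\sum p_js_j$ into \eqref{H}. The term $r_0$ produces the right side of the proposition. By \eqref{coeffs}, and since $2/(3b)=24\eps^2$, the rest of $\cF_{c,\kappa}(f)$ is at least
\[
\Lambda=\sum_i\bigl(c_i-\tfrac23c_iq_i-\tfrac13\mu q_i^2+24\eps^2q_i^2\bigr)D_i+\sum_{i<j}\Lambda_{ij},
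\]
where
\[
\Lambda_{ij}=c_iY_{ij}+c_jY_{ji}-2(c_iq_j+c_jq_i+\mu q_iq_j)X_{ij}.
\]
We must show that $\Lambda\geq0$.

For fixed $f$, $p$ and $\eps$, the quantity $\Lambda$ is affine in $c$. So we may assume that each index is either \emph{light}, with $c_i=1$, or \emph{heavy}, with $c_i=3+\eps$. Let $\lambda$ be the sum of the $q_j$ over the light indices. Then $\mu=3-2\lambda+\eps(1-\lambda)$.

Write $R_{ij}=q_iq_j(D_i+D_j)$. If $i$ and $j$ have the same type, then \eqref{easy} gives $\Lambda_{ij}\geq2c_i(1-q_i-q_j)Z_{ij}-\mu R_{ij}$. Thus
\begin{equation}\label{like}
\Lambda_{ij}\geq\begin{cases}-\mu R_{ij}&\text{if both are light,}\\
6\lambda Z_{ij}-\mu R_{ij}&\text{if both are heavy.}\end{cases}
\end{equation}
If $i$ is heavy and $j$ is light, add $q_j$ times \eqref{hard} to $q_i$ times the inequality $3Y_{ij}+Y_{ji}\geq\frac{10}3X_{ij}$, which follows from \eqref{easy}. As $q_i+q_j\leq1$, this yields
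\begin{align*}
\Lambda_{ij}&\geq-\tfrac94q_jD_i-2\bigl(\eps q_j+\mu q_iq_j-\tfrac23q_i\bigr)X_{ij}\\
&\geq-\tfrac94q_jD_i-2\eps q_jZ_{ij}-(\mu-\tfrac23)R_{ij}.
\end{align*}
Let $W$ be the sum of the $w_i$ over the heavy indices. Summed over all mixed pairs, the terms $2\eps q_jZ_{ij}$ give
\[
\sum_{j\text{ light}}2\eps q_j\int w_jW\leq\frac\lambda{12}\int W^2+12\eps^2\sum_{j\text{ light}}q_jD_j.
\]
The cross terms of $\frac\lambda{12}\int W^2$ are absorbed by the terms $6\lambda Z_{ij}$ in \eqref{like}. Its diagonal terms are at most $\frac\lambda{12}D_i$ each. We conclude that $\Lambda\geq\sum e_iD_i$, where, writing $q=q_i$,
\[
e_i=(1-\tfrac23q)(c_i-\mu q)+24\eps^2q^2+
\begin{cases}\frac23q\lambda-\frac73\lambda&\text{if $i$ is heavy,}\\[2pt]
\frac23q(1-\lambda)-12\eps^2q&\text{if $i$ is light.}\end{cases}
\]

If $i$ is heavy, then $c_i-\mu q\geq3-(3-2\lambda)q$ and $\lambda\leq1-q$. Hence
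\[
e_i\geq(1-q)(3-2q)-\lambda\bigl(1+\tfrac43(1-q)^2\bigr)\geq\tfrac23(1-q)^2(1+2q)\geq0.
\]
If $i$ is light, then $\lambda\geq q$. The coefficient of $\lambda$ in $e_i$ is $q\bigl(\frac43(1-q)+\eps(1-\frac23q)\bigr)\geq0$, so
\[
e_i\geq(1-q)\bigl(1-(2+\eps)q(1-\tfrac23q)\bigr)+24\eps^2q^2-12\eps^2q.
\]
Since $q(1-\frac23q)\leq\frac38$, the factor multiplying $1-q$ is at least $\frac3{16}\geq6\eps^2$. Therefore $e_i\geq6\eps^2(1-3q+4q^2)>0$.
\end{proof}

We finish with a compactness argument of the kind used in \cite[\S5.2]{Don02} and \cite{CLS14}.

\begin{proof}[Proof of Theorem~\textup{\ref{threshold} (1)}]
Products of extremal metrics are extremal, so we may assume $l=0$. It suffices to check Theorem~\ref{ytd} on functions smooth up to the boundary. Indeed a normalized $f$ is the uniform limit of the functions $f(o+t(x-o))$ as $t\uparrow1$.

Put $x_0=s_0L$ and $S_0=s_0(1-s_0)$, and let $\tilde f$ be $f$ viewed as a function on $[0,1]^{m+1}$. It is convex in $s_0$, and also convex in $(s_1,\ldots,s_m)$. So $\bar f=\int_0^1\tilde f\,ds_0$ is convex. By the symmetry $x_0\mapsto L-x_0$, the function $\zeta$ is independent of $x_0$. Thus only $\sigma_0$ contributes when \eqref{don} is applied to $f-\bar f$, and we get $\frac12\cL(f-\bar f)=\int S_0\tilde f_{00}$. Applying Proposition~\ref{positive} to $\bar f$, we obtain
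\begin{equation}\label{coercive}
\tfrac12\cL(f)\geq\sum_{i=0}^m\frac{r_0}{r_i}\int_{[0,1]^{m+1}}S_i\tilde f_{ii}\geq0.
\end{equation}

Suppose the criterion of Theorem~\ref{ytd} fails. Then there are normalized $f^{(k)}$ with $\int_{\partial P}f^{(k)}d\sigma=1$ and $\cL(f^{(k)})\to0$. These functions increase along rays from $o$. Their integrals over $P\setminus(o+t(P-o))$ are therefore $O(1-t)$, uniformly in $k$ and $t\in[0,1]$. So a subsequence converges, locally uniformly in the interior and in $L^1(P)$, to a convex function $f\geq f(o)=0$. By \eqref{don}, $\int_P\zeta f\,dx=1$.

On the other hand, \eqref{coercive} forces $\tilde f_{ii}=0$ as a distribution for every $i$. Hence $\tilde f$ is a polynomial and $f$ is smooth. The coordinate curves of $(s_0,\ldots,s_m)$ are affinely parametrized segments in $P$. Thus the positive semidefinite Hessian of $f$ vanishes on a basis at each point, and $f$ is affine. Since $f\geq f(o)=0$, we get $f=0$, a contradiction.
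\end{proof}

\section{Boundedness for general Bott towers}\label{general}

\subsection{Weighted triangles}
Let $\Delta=\{(x,y):|y|\leq x\leq1\}$. For a positive continuous weight $U$ on $\Delta$, put
\[
I_U(f)=\int_{-1}^1(fU)(1,y)\,dy-\int_\Delta f\zeta_UU\,dx\,dy,
\]
where $\zeta_U$ is the affine function for which $I_U$ vanishes on affine functions.

\begin{lemma}\label{triangle}
Let $V$ be smooth and log-concave near $0\in\R^2$, with $V(0)=1$. Put $v=\partial_yV(0)$ and $U(x,y)=V(\tau x,\tau y)$. As $\tau\to0$,
\[
I_U\bigl(|y+\tau v/15|\bigr)\leq-\tfrac1{900}v^2\tau^2+o(\tau^2).
\]
\end{lemma}

\begin{proof}
At the cost of an error $O(\tau^3)$, replace $U$ by its Taylor polynomial
\[
1+\xi y+\eta y^2+\alpha_1x+\alpha_2x^2+\alpha_3xy.
\]
Here $\xi=\tau v$ and $\alpha_1=O(\tau)$, while $\eta,\alpha_2,\alpha_3=O(\tau^2)$. Log-concavity gives $\eta\leq\xi^2/2$.

The quantity $I=I_U(|y-\theta|)$ is a $C^2$ function of $\theta$ and these coefficients. It is invariant under changing the signs of $\xi,\alpha_3,\theta$ together. It vanishes if $\theta=0$ and $U$ depends only on $x$, because $f_0=|y|-x/2$ has mean zero on each segment $x=\mathrm{const}$. So for $\theta=O(\tau)$, the only monomials which contribute to $I$ up to order $\tau^2$ are $\eta$, $\xi^2$, $\xi\theta$ and $\theta^2$. We may therefore set $\alpha_1=\alpha_2=\alpha_3=0$.

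Testing against $1,x,y$ and using the same symmetry gives
\[
\zeta_U=\zeta_0(x)+\tfrac25\xi y+O(\tau^3),\qquad \zeta_0(x)=12x-6+O(\tau^2).
\]
We have $\int_{-x}^xy^2f_0\,dy=x^4/6$ and $\int_{-x}^x|y|\,dy=x^2$. To leading order at $\theta=0$, it follows that
\begin{align*}
I&=\frac\eta6-\frac16\int_0^1x^4\bigl(\eta(12x-6)+\tfrac25\xi^2\bigr)dx=\frac\eta{30}-\frac{\xi^2}{75},\\
\partial_\theta I&=-\xi+\xi\int_0^1x^2\bigl(12x-6+\tfrac25\bigr)dx=\frac{2\xi}{15},\\
\tfrac12\partial_\theta^2I&=1-\int_0^1(12x-6)\,dx=1.
\end{align*}
Taking $\theta=-\xi/15$ gives $I=\frac1{30}\eta-\frac4{225}\xi^2+o(\tau^2)\leq-\frac1{900}\xi^2+o(\tau^2)$.
\end{proof}

\subsection{The contribution of the last stage}

\begin{definition}
A lower triangular unipotent matrix is \emph{rooted} if its first row is its only trivial row.
\end{definition}

\begin{proposition}\label{top}
Let $B$ be a real rooted matrix of size $n\geq3$. Then $\cL_n(f)<0$ for some ample $r$ and some convex $f\colon\R^n\to\R$.
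\end{proposition}

\begin{proof}
We use induction on $n$. If column $i$ is trivial, the reflection $x_i\mapsto r_i-x_i$ lets us change the sign of the off-diagonal part of row $i$.

Suppose first that $B^{n-1}_n=0$, so that column $n-1$ is trivial. If $n=3$, we may assume $B^1_2,B^1_3<0$, and Example~\ref{quadratic} applies. If $n\geq4$, deleting the index $n-1$ leaves a rooted matrix, to which we apply the inductive hypothesis. Now let $r_{n-1}\to0$ and rescale $x_{n-1}$. As in Lemma~\ref{delete}, the data converge to a product with $[0,1]$, so $\cL_n(f)$ converges to a negative number.

Suppose now that $B^{n-1}_n\neq0$. After reflecting and rescaling $x_n$ we may assume $B^{n-1}_n=-2$. Let $B'$ be the leading block of size $n-2$, let $r'$ be ample for $B'$, and take $r=(r',0,\tau)$ with $\tau>0$ small. This is a limit of ample vectors and $\vol P>0$. By continuity it suffices to find $f$ for this $r$.

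Put $x_n=\tau x$ and $x_{n-1}=\tau(x+y)$. Then $P$ fibers over $\Delta$ with fibers
\[
P\bigl(B',r'-\tau x\beta-\tau y\gamma\bigr),\qquad \gamma_j=B^j_{n-1},\quad \beta_j=B^j_{n-1}+B^j_n.
\]
Since $B$ is rooted, $\gamma\neq0$. Let $U(x,y)=V(\tau x,\tau y)$ be the volume of the fiber divided by $\vol P(B',r')$. The function $V$ is a polynomial near $0$, and it is log-concave there by the Brunn--Minkowski inequality.

We can choose $r'$ so that $v=\partial_yV(0)\neq0$. To see this, let $V_k(r_k,\ldots,r_{n-2})$ be the volume of the projection of $P(B',r')$ to the coordinates $x_k,\ldots,x_{n-2}$, and put $V_{n-1}=1$. Then $\partial V_k/\partial r_k=V_{k+1}$. If $k$ is the largest index with $\gamma_k\neq0$, then
\[
\partial_{r_1}\cdots\partial_{r_{k-1}}\partial_\gamma V_1=\partial_\gamma V_k=\gamma_kV_{k+1}\neq0.
\]
So $\partial_\gamma V_1$ does not vanish identically on the ample cone, as required.

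Let $f=|y+\tau v/15|$, and let $h$ be $f$ minus its projection onto the affine functions in $L^2(\Delta,U\,dx\,dy)$. Subtract from $(x_1,\ldots,x_{n-2})$ the first order Taylor polynomial in $(x,y)$ of the barycenter of the fiber. This gives affine functions $u_1,\ldots,u_{n-2}$ on $P$ whose fiberwise means are $O(\tau^2)$.

With respect to normalized Lebesgue measure on $P$, the Gram matrix of $(1,x,y;u_1,\ldots,u_{n-2})$ is block diagonal up to $O(\tau^2)$, with uniformly invertible blocks. The function $h$ is orthogonal to $1,x,y$, and its inner product with each $u_j$ is $O(\tau^2)$. So in $\Pi h$ the coefficients of the $u_j$ are $O(\tau^2)$ and those of $1,x,y$ are $O(\tau^4)$. In particular the fiberwise means of $\Pi h$ are $O(\tau^4)$.

Finally, $f-\Pi f=h-\Pi h$, and $\sigma_n$ is carried by the facet $x=1$. Hence $\cL_n(f)$ is a positive multiple of
\[
\int_{-1}^1(hU)(1,y)\,dy+O(\tau^4)=I_U(f)+O(\tau^4).
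\]
By Lemma~\ref{triangle}, this is negative for small $\tau$.
\end{proof}

\subsection{Bounding the matrix}

\begin{proposition}\label{rooted}
For each $n\geq2$ there is $K_n\geq1$ such that every rooted integer matrix $A$ of size $n$ which is not unstable satisfies
\[
|A^j_i|\leq K_n\quad(i>j\geq2),\qquad |A^1_i|\leq K_n|A^1_2|\quad(i\geq2).
\]
\end{proposition}

\begin{proof}
Take $K_2=1$, and let $n\geq3$. Let $\hat A$ be obtained from $A$ by dividing the off-diagonal entries of the first column by $|A^1_2|\geq1$. We must bound $\hat A$. The leading block of $A$ of size $n-1$ is rooted, and it is not unstable by Lemma~\ref{delete}. By induction, the first $n-1$ rows of $\hat A$ are bounded by $K_{n-1}$.

Moreover, for $2\leq i\leq n-1$, row $i$ of $\hat A$ has an off-diagonal entry of modulus at least $1/K_{n-1}$. This is clear if $A^j_i\neq0$ for some $2\leq j<i$. Otherwise we can move the index $i$ to the second position in the leading block, and the inductive hypothesis gives $|A^1_2|\leq K_{n-1}|A^1_i|$.

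Suppose there is a sequence of such matrices along which $N=\max_{j<n}|\hat A^j_n|\to\infty$. Substitute $x_1=|A^1_2|x_1'$ and $x_n=x_n'/N$. By \eqref{scale}, the new matrix $A'$ is $\hat A$ with the off-diagonal part of its last row divided by $N$, and
\[
\cL=|A^1_2|^{-1}\cL_1'+\cL_2'+\cdots+\cL_{n-1}'+N\cL_n'.
\]
By the bounds above, a subsequence of the $A'$ converges to a real rooted matrix $B$. Choose $r$ and $f$ for $B$ as in Proposition~\ref{top}. Eventually $r$ is ample for $A'$. All the $\cL_j'(f)$ converge, and the limit for $j=n$ is negative. Hence $\cL(f)\to-\infty$, which contradicts the assumption that $A$ is not unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{bounded}}]
If $\cE(M_n(A))$ is dense, then $A$ is not unstable. Write $i\to j$ when $i>j$ and $A^j_i\neq0$. Suppose $i\to j$ and row $j$ is nontrivial. Extend this to a path $i\to j\to\cdots\to k$, where $k<j$ and row $k$ is trivial.

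Now repeatedly delete an index other than $k$ whose row in the current matrix is trivial. No index on the path is ever deleted. The process ends with a rooted matrix whose first index is $k$, and this matrix is not unstable by Lemma~\ref{delete}. Since $j\neq k$, Proposition~\ref{rooted} gives $|A^j_i|\leq C_n:=\max\{K_2,\ldots,K_n\}$.

For (1), move the $n-t$ trivial rows to the top. This exhibits $M_n(A)$ as a bundle over $(\CP^1)^{n-t}$ whose fiber is the Bott manifold of the lower right $t\times t$ block; see \cite[\S\S1.2, 1.4]{BCT19}. We have just bounded that block.

For (2), fix the set of trivial rows. At most $t(n-t)\leq\lfloor n^2/4\rfloor$ entries can then exceed $C_n$ in modulus. It remains to note that $\lfloor n^2/4\rfloor<n(n-1)/2$ for $n\geq3$.
\end{proof}

\begin{example}
Write $M_3(a,b,c)$ for the stage $3$ Bott manifold with $(A^1_2,A^1_3,A^2_3)=(a,b,c)$, as in \cite{BCT19}. If $a=0$, it has twist $\leq1$ and is a Calabi dream manifold. If $a\neq0$, Proposition~\ref{rooted} shows that it can be one only when $|c|\leq K_3$ and $|b|\leq K_3|a|$. By Theorem~\ref{threshold}, $M_3(a,b,0)$ is a Calabi dream manifold whenever $|a|\leq|b|\leq3|a|$, whereas $M_3(1,12,0)$ is not. For $ab\neq0$, the manifolds $M_3(ka,kb,0)$ with $k\geq1$ are all Calabi dream manifolds if and only if $\frac13\leq|b/a|\leq3$.
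\end{example}

\end{document}
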